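\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title{\textbf{Exponential integrators for the Lindblad equation with error and cost independent of the Hamiltonian}}
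\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exponential Euler integrator of Chen, Borz\`i, Jankovi\'c, Hartmann and Hervieux for the Lindblad equation preserves positivity and trace, but its error constant grows with the Hamiltonian and with the dimension $m$. In this paper, both dependences are removed at the same cost of $O(Km^3)$ operations per step, where $K$ is the number of jump operators. A filtered exponential Euler integrator is constructed that is linear, completely positive and trace preserving. Its trace norm error is at most $\Gamma\tau(4+11\Gamma t)$ for every Hamiltonian and every step size $\tau$, where $\Gamma$ is the largest jump rate. A low-rank variant is given as well. For every order $p$, a scheme with the same structural properties and error at most $2\Gamma^{p+1}t\tau^p/(p+1)!$ is realized in $O(Km^{\min\{p+2,5\}})$ operations per step, up to logarithms. For $p\ge2$, a reduction shows that any method with such an estimate and a smaller exponent of $m$ would contract certain tensor networks faster than is possible without subtraction.
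\end{abstract}

\section{Introduction}
The state of a finite-dimensional quantum system in a Markovian environment is a density matrix $\rho(t)\in\C^{m\times m}$, that is, a positive semidefinite matrix of trace one. It evolves by the Lindblad equation \cite{GKS,Lindblad}
\begin{equation}\label{eq:lindblad}
\dot\rho=\cL\rho:=-i[H,\rho]+\sum_{k=1}^K\gamma_k\Big(L_k\rho L_k^\dag-\frac12\{L_k^\dag L_k,\rho\}\Big),\qquad\rho(0)=\rho_0,
\end{equation}
with Hamiltonian $H=H^\dag$, jump operators $L_k$ and rates $\gamma_k\ge0$. The flow $e^{t\cL}$ is linear, completely positive and trace preserving (CPTP). We write
\[
Q=\sum_{k=1}^K\gamma_kL_k^\dag L_k,\qquad\Gamma=\|Q\|,\qquad A=-iH-\frac12Q,
\]
where $\|\cdot\|$ is the spectral norm. In a weakly damped system $\|H\|$ is far larger than $\Gamma$. Since exponential integrators treat the Hamiltonian flow exactly, one would like their step size to be limited by $\Gamma$ alone.

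Chen, Borz\`i, Jankovi\'c, Hartmann and Hervieux \cite{Chen} introduced the full-rank exponential Euler (FREE) scheme
\begin{equation}\label{eq:free}
\rho_{n+1}=e^{\tau A}\rho_ne^{\tau A^\dag}+\sum_{k=1}^K\gamma_k\int_0^\tau L_ke^{sA}\rho_ne^{sA^\dag}L_k^\dag\,ds .
\end{equation}
It is CPTP and costs $O(Km^3)$ operations per step. Their Theorem 4.1 bounds the trace norm error at $t_n=n\tau\le T$ by $c_1t_n\tau$, where
\begin{equation}\label{eq:c1}
c_1=\frac12C_1^2+C_1C_2+\frac13C_1C_2^2T,\qquad C_1=\sum_k\gamma_k\|L_k\|_1^2,\qquad C_2=\|A\|_1 .
\end{equation}
They prove a similar bound for a low-rank (LREE) scheme. The dependence on $H$ is not caused by the proof; see Remark \ref{rem:free}.

Positivity preserving schemes of higher order are now available. Those of Cao and Lu \cite{CaoLu}, Appel\"o and Cheng \cite{AC}, Hu, Appel\"o and Cheng \cite{HAC}, and Chen and Borz\`i \cite{CB} restore the trace by normalization. Robin, Rouchon and Sellem \cite{RRS} obtained linear CPTP schemes and proved convergence for unbounded generators under regularity assumptions. All these methods use a fixed number of Kraus operators per step, and Proposition \ref{prop:rank} shows that no such method converges uniformly in $H$ and $m$. It is known that truncating the expansion of $e^{\tau\cL}$ in the number of jumps produces an error independent of $H$ \cite{CaoLu,LiWang}. The dependence on $H$ returns when the oscillatory integrals in this expansion are replaced by quadrature. Chishti, C\'ardenas-L\'opez and Motzoi \cite{CCM} write the first-order term in closed form as an $m^2\times m^2$ matrix, and then pass to a Riemann sum. Beugnot, Gregory, Robin and Tilloy \cite{BGRT} precondition implicit steps by the no-jump resolvent, at cubic cost per iteration.

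The aim of this paper is to make both the error and the cost independent of $H$, with no assumption on its spectrum or on $\rho_0$. We construct a filtered exponential Euler (FEE) scheme and a family of exponential Dyson schemes ED$_p$. They are CPTP for every $\tau>0$, and they compare with FREE as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
scheme & bound on $\|\rho(t_n)-\rho_n\|_1$ & operations per step\\
\midrule
FREE \cite{Chen} & $c_1t_n\tau$, with $c_1$ from \eqref{eq:c1} & $O(Km^3)$\\
FEE & $\Gamma\tau(4+11\Gamma t_n)$ & $O(Km^3)$\\
ED$_1$ & $\Gamma^2t_n\tau$ & $O(Km^3\log^2m)$\\
ED$_2$ & $\Gamma^3t_n\tau^2/3$ & $O(Km^4+m^4\log^2m)$\\
ED$_p$, $p\ge3$ & $2\Gamma^{p+1}t_n\tau^p/(p+1)!$ & $O(p^2Km^5)$\\
\bottomrule
\end{tabular}
\end{center}
Since $C_1\ge\Gamma$ and $C_2\ge\Gamma/2$, we always have $\Gamma^2\le c_1$. To our knowledge, FEE and ED$_1$ are the first CPTP schemes of essentially cubic cost that converge uniformly in $H$ and $m$. Ideally, every order would be available at cubic cost. We show that any improvement of the exponents $4$ and $5$ in the table would beat the optimal classical contraction of two tensor networks. This is a reduction, and not a lower bound for unrestricted algorithms.

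Operation counts refer to dense matrices, classical matrix products and exact arithmetic. Comparisons and elementary functions have unit cost. An eigendecomposition of an $m\times m$ matrix is counted as $O(m^3)$, like the Schur form in the Lyapunov solver used by FREE.

Section 2 introduces the FEE scheme and its implementation. Section 3 establishes its structural properties, and Section 4 its error estimate. Section 5 treats the low-rank variant. Section 6 is devoted to the schemes ED$_p$, and Section 7 to the optimality of their cost. Section 8 concludes.

\section{A filtered exponential Euler integrator}
Define the maps
\[
\cU_tX=e^{-itH}Xe^{itH},\qquad\cJ X=\sum_{k=1}^K\gamma_kL_kXL_k^\dag,\qquad\cD X=\cJ X-\frac12\{Q,X\}.
\]
In the frame that rotates with $H$, the generator of \eqref{eq:lindblad} is $\cD(t):=\cU_{-t}\cD\,\cU_t$, which may oscillate arbitrarily fast. We average it with Bohman's kernel \cite{Bohman},
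\begin{equation}\label{eq:kernel}
w(s)=\frac{8\cos^2(\pi s)}{\pi^2(1-4s^2)^2},\qquad
f(x)=\begin{cases}\big(1-\frac{|x|}{2\pi}\big)\cos\frac x2+\frac1\pi\sin\frac{|x|}2,&|x|\le2\pi,\\[2pt]0,&|x|>2\pi.\end{cases}
\end{equation}

\begin{lemma}\label{lem:kernel}
The function $w$ is an even probability density, and
\[
\int_\R w(s)e^{isx}\,ds=f(x),\qquad\int_\R s^2w(s)\,ds=\frac14,\qquad\sum_{j\in\mathbb Z}w(s+j)=1 .
\]
\end{lemma}
\begin{proof}
Let $g(x)=\pi^{-1/2}\cos(x/2)$ for $|x|\le\pi$, and $g(x)=0$ otherwise. Direct integration gives $g*g=f$ and $\hat g(s):=\int g(x)e^{-isx}dx=4\cos(\pi s)/(\sqrt\pi(1-4s^2))$. Thus $w=\hat g^2/(2\pi)$. Fourier inversion gives the first identity, and $\int w=f(0)=1$. Plancherel's theorem gives $\int s^2w=\int|g'|^2=1/4$. The periodization of $w$ is continuous, and its Fourier coefficients $f(2\pi l)$ vanish for $l\ne0$.
\end{proof}

For a step size $\tau>0$, set
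\[
\cJ_\tau=\int_\R w(s)\,\cU_{-\tau s}\cJ\,\cU_{\tau s}\,ds,\qquad Q_\tau=\int_\R w(s)\,\cU_{-\tau s}Q\,ds,
\]
and
\[
E=e^{-\tau Q_\tau/2},\qquad B=\Big(\int_0^\tau e^{-sQ_\tau}ds\Big)^{1/2}.
\]
The FEE scheme is
\begin{equation}\label{eq:fee}
\rho_{n+1}=\Phi\rho_n,\qquad\Phi=\cU_{\tau/2}\,\Psi\,\cU_{\tau/2},\qquad\Psi X=EXE+\cJ_\tau(BXB).
\end{equation}
Filtering against step size resonances goes back to the mollified impulse and Gautschi-type methods \cite{GSS,HL}. Time averaging as a way to keep complete positivity is familiar from coarse-grained master equations \cite{SB,ML}.

\begin{rem}\label{rem:free}
The FREE scheme is not uniformly convergent. Take $m=2$, $K=1$, $\gamma_1=1$, $L_1=\mathrm{diag}(1,-1)$ and $H=(\pi/\tau)L_1$. Over one step, the exact flow multiplies the $(1,2)$ entry by $e^{-2\tau}$, whereas \eqref{eq:free} multiplies it by
\[
e^{-\tau}-\frac{1-e^{-\tau}}{1+2\pi i/\tau}=e^{-\tau}+O(\tau^2).
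\]
If all entries of $\rho_0$ equal $1/2$, the error at $t=1$ tends to $e^{-1}-e^{-2}$ as $\tau\to0$.
\end{rem}

We turn to the implementation. We work in an orthonormal eigenbasis of $H$, with eigenvalues $\lambda_1\le\dots\le\lambda_m$. By Lemma \ref{lem:kernel}, $(Q_\tau)_{ab}=f(\tau(\lambda_a-\lambda_b))Q_{ab}$ and
\begin{equation}\label{eq:Jtau}
(\cJ_\tau X)_{ab}=\sum_{k=1}^K\gamma_k\sum_{d=1}^m\overline{(L_k)_{bd}}\;\sum_{c=1}^m(L_k)_{ac}X_{cd}\,f\big(\tau(\lambda_a-\lambda_b)-\tau(\lambda_c-\lambda_d)\big).
\end{equation}
Direct summation takes $O(Km^4)$ operations. The key observation is that, for fixed $a$ and $d$, the inner sum is a one-dimensional transform from the index $c$ to the index $b$.

\begin{lemma}\label{lem:sweep}
Let $(u_b)_{b=1}^m$ and $(v_c)_{c=1}^m$ be monotone real sequences, and let $\xi\in\C^m$. Then the $m$ sums $\sum_c\xi_cf(u_b-v_c)$ can be computed in $O(m)$ operations.
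\end{lemma}
\begin{proof}
On each of the intervals $[-2\pi,0)$ and $[0,2\pi]$, the function $f$ lies in the span of the four functions $e^{\pm ix/2}$ and $xe^{\pm ix/2}$, which we call $q_1,\dots,q_4$. This span is invariant under translation and reflection. So, for $u-v$ in one of the two intervals, $f(u-v)=\sum_{l=1}^4p_l(u)q_l(v)$ with explicit coefficients $p_l(u)$.

For each $b$, the indices $c$ for which $u_b-v_c$ lies in that interval are consecutive. The endpoints of this range are monotone in $b$, so one sweep finds them all. Compute the prefix sums $\sum_{c\le j}\xi_cq_l(v_c)$ for all $j$ and $l$. Each required sum is then a linear combination of eight differences of prefix sums.
\end{proof}

\begin{theorem}\label{thm:cost}
For every $H$ and every $\tau>0$, the setup and each step of the FEE scheme \eqref{eq:fee} take $O(Km^3)$ operations and $O(Km^2)$ storage.
\end{theorem}
\begin{proof}
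The setup diagonalizes $H$, transforms the $L_k$, and diagonalizes the Hermitian matrix $Q_\tau$ to obtain $E$ and $B$. To evaluate \eqref{eq:Jtau}, fix $(k,a,d)$ and apply Lemma \ref{lem:sweep} with $u_b=\tau(\lambda_a-\lambda_b)$, $v_c=\tau(\lambda_c-\lambda_d)$ and $\xi_c=(L_k)_{ac}X_{cd}$. Multiply the $b$th result by $\gamma_k\overline{(L_k)_{bd}}$ and add it to the entry $(a,b)$. There are $Km^2$ triples, each costing $O(m)$. The rest of the step consists of a fixed number of matrix products.
\end{proof}

\section{Positivity and trace preserving properties}
For a linear map $\cM$ that preserves Hermitian matrices, $\|\cM\|$ denotes the norm induced by the trace norm on Hermitian matrices. If $\cM$ is positive, splitting a Hermitian matrix into its positive and negative parts shows that $\|\cM\|$ is the maximum of $\Tr\cM\rho$ over density matrices $\rho$. Hence CPTP maps have norm one, and
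\begin{equation}\label{eq:norms}
\|\cJ\|\le\Gamma,\qquad\|\cJ_\tau\|\le\Gamma,\qquad\|\cD(t)\|\le2\Gamma,\qquad0\le Q_\tau\le\Gamma I .
\end{equation}

\begin{theorem}\label{thm:cptp}
For every $\tau>0$, the maps $\Psi$ and $\Phi$ in \eqref{eq:fee} are CPTP. In particular, $\rho_n$ is a density matrix for all $n\ge0$.
\end{theorem}
\begin{proof}
Since $w\ge0$, the map $\cJ_\tau$ is an average of completely positive maps. So $\Psi$ is completely positive. Moreover,
\[
\Tr\cJ_\tau X=\int_\R w(s)\Tr(Q\,\cU_{\tau s}X)\,ds=\Tr(Q_\tau X).
\]
As $BQ_\tau B=I-e^{-\tau Q_\tau}=I-E^2$, we get $\Tr\Psi X=\Tr((E^2+BQ_\tau B)X)=\Tr X$. Finally, $\cU_{\tau/2}$ is CPTP.
\end{proof}

\section{Accuracy of approximation}
We begin with two auxiliary results. The first compares $\Psi$ with the averaged dissipator
\[
\cD_\tau:=\int_\R w(s)\cD(\tau s)\,ds=\cJ_\tau+\cS_\tau,\qquad\cS_\tau X:=-\frac12\{Q_\tau,X\}.
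\]

\begin{lemma}\label{lem:local}
For every $\tau>0$, we have $\|\Psi-I\|\le2\Gamma\tau$ and $\|\Psi-I-\tau\cD_\tau\|\le\Gamma^2\tau^2$.
\end{lemma}
\begin{proof}
We have $EXE=e^{\tau\cS_\tau}X$, $\|\cS_\tau\|\le\Gamma$, and $\|e^{s\cS_\tau}\|\le1$ for $s\ge0$. By Taylor's formula,
\[
\|e^{\tau\cS_\tau}-I\|\le\Gamma\tau,\qquad\|e^{\tau\cS_\tau}-I-\tau\cS_\tau\|\le\tfrac12\Gamma^2\tau^2 .
\]
Jensen's inequality, applied to each eigenvalue of $Q_\tau$, gives $e^{-\Gamma\tau/4}I\le\tau^{-1/2}B\le I$. Thus $\|I-\tau^{-1/2}B\|\le\Gamma\tau/4$, and
\[
\|BXB\|_1\le\tau\|X\|_1,\qquad\|BXB-\tau X\|_1\le\tfrac12\Gamma\tau^2\|X\|_1 .
\]
Both claims now follow from $\|\cJ_\tau\|\le\Gamma$.
\end{proof}

The second result shows that the errors made by filtering telescope.

\begin{lemma}\label{lem:theta}
There is a function $\theta$ with $\int_\R|\theta|\le1$ such that
\[
\theta(s-1)-\theta(s)=w(s-\tfrac12)-\mathbf 1_{[0,1)}(s),\qquad s\in\R .
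\]
\end{lemma}
\begin{proof}
The identity holds for $\theta(s)=\sum_{j\ge0}w(s+j+\frac12)-\mathbf 1_{(-\infty,0)}(s)$. This function is nonnegative for $s>0$. Since $w$ is even and its integer translates sum to one, $\theta(s)=-\theta(-s)$ for $s<0$. Therefore
\[
\int_\R|\theta|=2\sum_{j\ge0}\int_{j+1/2}^\infty w=\int_\R\big\lfloor|s|+\tfrac12\big\rfloor w(s)\,ds\le2\int_\R|s|w(s)\,ds\le2\Big(\int_\R s^2w(s)\,ds\Big)^{1/2}=1.\qedhere
\]
\end{proof}

We can now prove the main error estimate. The corrector in the proof is a discrete form of the integration by parts used in averaging theory; see, e.g., \cite{BFGY}.

\begin{theorem}\label{thm:main}
Let $\rho(t)$ solve \eqref{eq:lindblad}, and let $\rho_n$ be generated by the FEE scheme \eqref{eq:fee} from the same density matrix $\rho_0$. Then, for every dimension $m$, every Hamiltonian $H$ and every $\tau>0$,
\[
\|\rho(t_n)-\rho_n\|_1\le\Gamma\tau\,(4+11\,\Gamma t_n),\qquad n\ge0 .
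\]
\end{theorem}
\begin{proof}
Put $x_j=\cU_{-t_j}\rho(t_j)$ and $y_j=\cU_{-t_j}\rho_j$. Then $x_{j+1}=\cV_jx_j$, where $\cV_j$ is the CPTP propagator of $\dot x=\cD(t)x$ from $t_j$ to $t_{j+1}$. Also $y_{j+1}=\Psi_jy_j$, where $\Psi_j=\cU_{-t_j-\tau/2}\Psi\,\cU_{t_j+\tau/2}$ is CPTP. Define
\[
\cB_j=\int_\R w\Big(\frac t\tau-j-\frac12\Big)\cD(t)\,dt,\qquad\cC_j=\int_{t_j}^{t_{j+1}}\cD(t)\,dt,\qquad\cG_j=\int_\R\theta\Big(\frac t\tau-j\Big)\cD(t)\,dt .
\]
Since $\cB_j=\tau\,\cU_{-t_j-\tau/2}\cD_\tau\cU_{t_j+\tau/2}$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:e1}
\|\Psi_j-I\|\le2\Gamma\tau,\qquad\|\Psi_j-I-\cB_j\|\le\Gamma^2\tau^2 .
\end{equation}
Using the integral equation for the exact propagator once and twice, together with \eqref{eq:norms}, we obtain
\begin{equation}\label{eq:e2}
\|\cV_j-I\|\le2\Gamma\tau,\qquad\|\cV_j-I-\cC_j\|\le2\Gamma^2\tau^2 .
\end{equation}
Lemma \ref{lem:theta} yields
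\begin{equation}\label{eq:e3}
\|\cG_j\|\le2\Gamma\tau,\qquad\cG_{j+1}-\cG_j=\cB_j-\cC_j .
\end{equation}

Consider the corrected error $e_j=y_j-(I+\cG_j)x_j$. It satisfies $e_{j+1}=\Psi_je_j+\cR_jx_j$ with $\cR_j=\Psi_j(I+\cG_j)-(I+\cG_{j+1})\cV_j$. By the identity in \eqref{eq:e3},
\[
\cR_j=(\Psi_j-I-\cB_j)-(\cV_j-I-\cC_j)+(\Psi_j-I)\cG_j-\cG_{j+1}(\cV_j-I).
\]
Hence $\|\cR_j\|\le(1+2+4+4)\Gamma^2\tau^2$ by \eqref{eq:e1}--\eqref{eq:e3}. Since $\|\Psi_j\|=1$, $\|x_j\|_1=1$ and $\|e_0\|_1\le2\Gamma\tau$, induction gives $\|e_n\|_1\le2\Gamma\tau+11\Gamma^2t_n\tau$. Finally,
\[
\|\rho(t_n)-\rho_n\|_1=\|x_n-y_n\|_1\le\|e_n\|_1+2\Gamma\tau.\qedhere
\]
\end{proof}

\begin{rem}
Replacing $H$ and $L_k$ by $H\otimes I$ and $L_k\otimes I$ leaves $\Gamma$ unchanged and replaces $\Phi$ by $\Phi\otimes\mathrm{id}$. So the same bound holds for $e^{t_n\cL}-\Phi^n$ in the diamond norm.
\end{rem}

\section{A low-rank filtered exponential Euler integrator}
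A low-rank scheme can be uniformly accurate only if its rank is allowed to depend on $H$.

\begin{proposition}\label{prop:rank}
For every $M\ge1$, there is an equation \eqref{eq:lindblad} with $m=M+1$, $K=\Gamma=1$, $\|H\|=2\pi M$ and $\rho_0$ of rank one, such that $\|\rho(1)-X\|_1\ge1/(2e)$ for every matrix $X$ of rank at most $M/2$.
\end{proposition}
\begin{proof}
Let $e_0,\dots,e_M$ be the standard basis, $He_l=2\pi le_l$, and $u=M^{-1/2}\sum_{l=1}^Me_l$. Take $L_1=ue_0^\dag$, $\gamma_1=1$ and $\rho_0=e_0e_0^\dag$. Then
\[
\rho(1)=e^{-1}e_0e_0^\dag+\int_0^1e^{-s}\,\cU_{1-s}(uu^\dag)\,ds\ge e^{-1}\int_0^1\cU_s(uu^\dag)\,ds=\frac1{eM}\sum_{l=1}^Me_le_l^\dag .
\]
Let $\Pi$ be the orthogonal projector onto $\ker X\cap\mathrm{span}(e_1,\dots,e_M)$. Its rank is at least $M/2$. Thus $\|\rho(1)-X\|_1\ge\Tr(\rho(1)\Pi)\ge1/(2e)$.
\end{proof}

After $N$ steps, a scheme with at most $R$ Kraus operators per step produces from this $\rho_0$ a matrix of rank at most $R^N$, with or without truncation and normalization. For $M\ge2R^N$, its error at $t=1$ is therefore at least $1/(2e)$, whatever its classical order. This applies to LREE and to the schemes of \cite{CaoLu,AC,HAC,CB,RRS}.

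We now let a tolerance $\epsilon$ with $0<\tau\epsilon<1$ determine the rank. Given a density matrix $\varrho_n=Z_nZ_n^\dag$ with $Z_n\in\C^{m\times r_n}$, one step reads as follows.
\begin{enumerate}
\item Set $V_n=e^{-i\tau H/2}Z_n$ and $Y_n=BV_n$.
\item Apply the pivoted Cholesky algorithm \cite{HPS} to $M_n=\cJ_\tau(Y_nY_n^\dag)$, without forming this matrix. Stop at the first factor $G_n\in\C^{m\times s_n}$ with $\Tr(M_n-G_nG_n^\dag)\le\tau\epsilon/2$.
\item Truncate the singular value decomposition of $e^{-i\tau H/2}[EV_n,\,G_n]$, discarding singular values whose squares sum to at most $\tau\epsilon/2$. Call the resulting factor $\hat Z_{n+1}$.
\item Set $Z_{n+1}=\hat Z_{n+1}/\|\hat Z_{n+1}\|_F$.
\end{enumerate}
Steps 3 and 4 are those of \cite{Chen}. In step 2, each pivot replaces the residual by a Schur complement. Hence the residual stays positive semidefinite and $s_n\le m$. Only the diagonal and $s_n$ columns of $M_n$ are needed.

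\begin{theorem}\label{thm:lowrank}
Assume that $\|\rho_0-\varrho_0\|_1\le\delta$. Then every $\varrho_n$ is a density matrix, and
\[
\|\rho(t_n)-\varrho_n\|_1\le\Gamma\tau(4+11\Gamma t_n)+\delta+2t_n\epsilon .
\]
After the setup of Theorem \ref{thm:cost}, step $n$ takes $O(Kr_n(s_n+1)m^2)$ operations.
\end{theorem}
\begin{proof}
The matrix $\Phi\varrho_n-\hat Z_{n+1}\hat Z_{n+1}^\dag$ is positive semidefinite, with trace $\eta\le\tau\epsilon<1$. Thus $\|\hat Z_{n+1}\|_F^2=1-\eta$, and the normalization changes $\hat Z_{n+1}\hat Z_{n+1}^\dag$ by $\eta$ in the trace norm. So $\|\Phi\varrho_n-\varrho_{n+1}\|_1\le2\tau\epsilon$. As $\|\Phi\|=1$, we get $\|\Phi^n\rho_0-\varrho_n\|_1\le\delta+2t_n\epsilon$, and Theorem \ref{thm:main} gives the estimate.

By \eqref{eq:Jtau}, the entry $(M_n)_{ab}$ is the sum, over $k$ and over the columns $y$ of $Y_n$, of
\[
\gamma_k\sum_c(L_k)_{ac}y_c\sum_d\overline{(L_k)_{bd}y_d}\,f\big(\tau(\lambda_a-\lambda_c)-\tau(\lambda_b-\lambda_d)\big).
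\]
Lemma \ref{lem:sweep} gives all inner sums in $O(m)$ operations. So one entry costs $O(Kr_nm)$, and step 2 needs at most $(s_n+1)m$ entries. The remaining work is $O((r_n+s_n)m^2)$.
\end{proof}

\section{Exponential integrators of arbitrary order}
Write $\cL=\cS+\cJ$ with $\cS X=AX+XA^\dag$. The terms of the expansion in the number of jumps are
\[
\cT_0(t)=e^{t\cS},\qquad\cT_{q+1}(t)=\int_0^te^{(t-s)\cS}\cJ\cT_q(s)\,ds .
\]
We close the truncated expansion as in \eqref{eq:free}, and define the scheme ED$_p$ by
\begin{equation}\label{eq:edp}
\rho_{n+1}=\Phi_p\rho_n,\qquad\Phi_p=\sum_{q=0}^p\cT_q(\tau)+\cJ\int_0^\tau\cT_p(s)\,ds .
\end{equation}
For $p=0$ this is FREE. The error estimate below is a variant of the known tail bound \cite{CaoLu,LiWang}. The main point of this section is Theorem \ref{thm:edcost}, which evaluates \eqref{eq:edp} without quadrature.

\begin{theorem}\label{thm:ed}
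For every $p\ge1$ and $\tau>0$, the map $\Phi_p$ is CPTP, and
\[
\|\rho(t_n)-\rho_n\|_1\le2\sum_{j=0}^{n-1}\Tr\Big(\cJ\int_0^\tau\cT_p(s)\rho_j\,ds\Big)\le\frac{2\,\Gamma^{p+1}}{(p+1)!}\,t_n\tau^p .
\]
\end{theorem}
\begin{proof}
Every term in \eqref{eq:edp} is completely positive. The sum $\cM(t)=\sum_{q=0}^p\cT_q(t)$ satisfies $\dot\cM=\cL\cM-\cJ\cT_p$ and $\cM(0)=I$. Integration gives $\Phi_p=I+\cL\int_0^\tau\cM(s)\,ds$, so $\Phi_p$ preserves the trace. Variation of constants in the same equation gives
\begin{equation}\label{eq:defect}
e^{\tau\cL}-\Phi_p=\int_0^\tau\big(e^{(\tau-s)\cL}-I\big)\cJ\cT_p(s)\,ds .
\end{equation}
The first inequality follows from $\cJ\cT_p(s)\rho_j\ge0$ and
\[
\rho(t_n)-\rho_n=\sum_{j=0}^{n-1}e^{t_{n-1-j}\cL}(e^{\tau\cL}-\Phi_p)\rho_j .
\]
Since $A+A^\dag\le0$, we have $\|e^{t\cS}\|\le1$. Induction gives $\|\cT_p(s)\|\le(\Gamma s)^p/p!$, which proves the second inequality.
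\end{proof}

The middle expression in Theorem \ref{thm:ed} is a by-product of the computation. It is small whenever $p+1$ jumps within one step are unlikely, even if $\Gamma\tau$ is large.

\begin{rem}
The constant $2/(p+1)!$ is sharp. Add to $\C^M$ orthonormal vectors $e'_0,\dots,e'_p$ on which $H$ vanishes. On $\C^M$, take $H=\mathrm{diag}(2\pi l/\tau)_{l=1}^M$ and $u=M^{-1/2}(1,\dots,1)^\top$. Let $K=1$, $\gamma_1=\Gamma$, and let $L_1$ map $e'_0\mapsto e'_1\mapsto\dots\mapsto e'_p\mapsto u$ and vanish on $\C^M$. For $\rho_0=e'_0e_0'^\dag$, we have $\cJ\cT_p(s)\rho_0=\kappa(s)uu^\dag$ with $\kappa(s)=\Gamma e^{-\Gamma s}(\Gamma s)^p/p!\le\Gamma$. Also $\int_0^\tau|u^\dag e^{-isH}u|^2ds=\tau/M$. Pairing \eqref{eq:defect} with $I-2uu^\dag$ shows that the error of the first step is at least $2\int_0^\tau\kappa-2\Gamma\tau/M$. Now let $M\to\infty$ and then $\Gamma\tau\to0$.
\end{rem}

For the implementation, assume that $A=P\,\mathrm{diag}(\alpha_a)P^{-1}$ is diagonalizable. This is no real restriction. With $H_1=\mathrm{diag}(1,\dots,m)/m$, the matrix $A-i\varepsilon H_1$ has distinct eigenvalues for large $\varepsilon$. Its discriminant is a polynomial in $\varepsilon$, so the same holds for all but finitely many $\varepsilon$. Replacing $H$ by $H+\varepsilon H_1$, with $\varepsilon$ real and arbitrarily small, keeps $\Gamma$ and changes $\rho(t)$ by at most $2|\varepsilon|t$.

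In the coordinates $P^{-1}X(P^{-1})^\dag$, the map $\cJ$ keeps its form, with $L_k$ replaced by $P^{-1}L_kP$. The map $\cS$ multiplies the entry with index $j=(a,b)$ by $\mu_j=\alpha_a+\bar\alpha_b$. For an entire function $h$, let $h[z_0,\dots,z_q]$ be its divided difference, and set
\begin{equation}\label{eq:Fq}
(\cF_q(h)X)_{j_q}=\sum_{j_0,\dots,j_{q-1}}h[\mu_{j_0},\dots,\mu_{j_q}]\,\cJ_{j_qj_{q-1}}\cdots\cJ_{j_1j_0}X_{j_0}.
\end{equation}
The Hermite--Genocchi formula gives $\cT_q(t)=\cF_q(z\mapsto e^{tz})$. Hence
\[
\Phi_p=\sum_{q=0}^p\cF_q(h_0)+\cJ\cF_p(h_1),\qquad h_0(z)=e^{\tau z},\quad h_1(z)=\frac{e^{\tau z}-1}z .
\]
The role of Lemma \ref{lem:sweep} is now played by the fast solution of Trummer's problem \cite{GGS}.

\begin{lemma}\label{lem:trummer}
Let $u_b,v_c,\xi_c\in\C$ for $1\le b,c\le M$, and suppose that $h$ and $h'$ are known at all $u_b$ and $v_c$. Then the $M$ sums $\sum_c\xi_c\,h[u_b,v_c]$ can be computed in $O(M\log^2M)$ operations.
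\end{lemma}
\begin{proof}
Sort and merge the points into distinct points $z_l$. Give $z_l$ the weight $\xi'_l=\sum_{c:\,v_c=z_l}\xi_c$. The sum belonging to $u_b=z_j$ is
\[
\xi'_jh'(z_j)+h(z_j)\sum_{l\ne j}\frac{\xi'_l}{z_j-z_l}-\sum_{l\ne j}\frac{\xi'_lh(z_l)}{z_j-z_l}.
\]
The last two sums have the same form, so consider the first. Write $\sum_l\xi'_l/(z-z_l)=\phi(z)/\psi(z)$ with $\psi(z)=\prod_l(z-z_l)$. Differentiating $\phi$ at $z_j$ gives
\[
\sum_{l\ne j}\frac{\xi'_l}{z_j-z_l}=\frac{\phi'(z_j)-\xi'_j\psi''(z_j)/2}{\psi'(z_j)} .
\]
Pairwise addition of the fractions, with polynomial products by the fast Fourier transform, yields $\phi$ and $\psi$ in $O(M\log^2M)$ operations. Multipoint evaluation of polynomials has the same cost \cite[Chapter 10]{GG}.
\end{proof}

\begin{theorem}\label{thm:edcost}
Let $A$ be diagonalizable. One step of \eqref{eq:edp}, including the setup, takes
\[
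O(Km^3\log^2m)\ \text{ for }p=1,\qquad O(Km^4+m^4\log^2m)\ \text{ for }p=2,\qquad O(p^2Km^5)\ \text{ for }p\ge3
\]
operations, independently of $H$ and $\tau$.
\end{theorem}
\begin{proof}
It suffices to compute $\cF_q(h)X$ for $q\le p$ and $h\in\{h_0,h_1\}$. The case $q=0$ is an entrywise product. For $q=1$, in the new coordinates,
\[
(\cF_1(h)X)_{ab}=\sum_k\gamma_k\sum_d\overline{(L_k)_{bd}}\sum_c(L_k)_{ac}X_{cd}\,h[\alpha_a+\bar\alpha_b,\;\alpha_c+\bar\alpha_d].
\]
For each of the $Km^2$ triples $(k,a,d)$, Lemma \ref{lem:trummer} with $M=m$ gives the inner sums for all $b$. This proves the first bound.

For $q=2$, form the $m^2\times m^2$ matrix of $\cJ$ in $O(Km^4)$ operations. Fix the middle index $j_1$ in \eqref{eq:Fq}, and put $\tilde h(z)=h[\mu_{j_1},z]$. This function is entire, and $h[\mu_{j_0},\mu_{j_1},\mu_{j_2}]=\tilde h[\mu_{j_2},\mu_{j_0}]$. Each value of $\tilde h$ or $\tilde h'$ follows from $h$, $h'$ and $h''$ in $O(1)$ operations. Lemma \ref{lem:trummer}, with $M=m^2$ and weights $\cJ_{j_1j_0}X_{j_0}$, gives the sum over $j_0$ for all $j_2$. There are $m^2$ values of $j_1$, which proves the second bound.

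For general $q$, let $\cR(z)=(z-\cS)^{-1}$. The residue formula for divided differences gives
\[
\cF_q(h)X=\sum_\nu\operatorname*{Res}_{z=\nu}\;h(z)\,\cR(z)\big(\cJ\cR(z)\big)^qX,
\]
where $\nu$ runs over the at most $m^2$ distinct values of $\mu_j$. For fixed $\nu$, define
\[
Y_0(\zeta)=\zeta\cR(\nu+\zeta)X,\qquad Y_{q+1}(\zeta)=\zeta\cR(\nu+\zeta)\cJ Y_q(\zeta).
\]
These functions are analytic at $\zeta=0$, and the residue is the coefficient of $\zeta^q$ in $h(\nu+\zeta)Y_q(\zeta)$. We may therefore compute modulo $\zeta^{p+1}$. Applying $\cJ$ to $p+1$ coefficients costs $O(pKm^3)$. Applying $\zeta\cR(\nu+\zeta)$ multiplies the entry $j$ by $\zeta/(\nu-\mu_j+\zeta)$ and costs $O(pm^2)$. Thus all residues at $\nu$ with $q\le p$ cost $O(p^2Km^3)$. Summing over $\nu$ proves the third bound.
\end{proof}

\section{Optimality of the cost}
We say that a one-step method has \emph{uniform order $p$} if there is a constant $C$ such that
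\begin{equation}\label{eq:uniform}
\|\rho(\tau)-\rho_1\|_1\le C(\Gamma\tau)^{p+1}
\end{equation}
for all equations \eqref{eq:lindblad}, all density matrices $\rho_0$, and all $\tau$ with $\Gamma\tau\le1$. This is the case $n=1$ of an estimate $C\Gamma^{p+1}t_n\tau^p$, such as the one for ED$_p$. The method need not be linear or preserve any structure. Uniform order $p$ implies every lower uniform order.

The \emph{cost} $F(m,K)$ is the number of operations needed to obtain $\rho_1$ from the data, preprocessing included. Without this convention, one could store $e^{\tau\cL}$ and take every step in $O(m^4)$ operations. For $p=1$, the exponent $3$ in Theorem \ref{thm:edcost} is already that of evaluating the right-hand side of \eqref{eq:lindblad}. So let $p\ge2$.

Consider tensors $a_j(k;x',x)$ and $b_j(k;y',y)$, $1\le j\le p$, where $1\le k\le K$ and the other indices range over $\{0,\dots,d-1\}$. Define
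\begin{equation}\label{eq:ladder}
\Lambda_p(x_0,y_0)=\sum\prod_{j=1}^pa_j(k_j;x_j,x_{j-1})\,b_j(k_j;y_j,y_{j-1}),\qquad(x_p,y_p):=(y_0,x_0).
\end{equation}
The sum runs over $k_1,\dots,k_p$ and over $x_j,y_j$ with $0<j<p$. Let $\Lambda_p=\sum_{x,y}\Lambda_p(x,y)$. This is a tensor network whose graph has the $2p$ tensors as vertices and the $3p$ indices as edges. The graph is the tetrahedron for $p=2$ and the complete bipartite graph $K_{3,3}$ for $p=3$.

A computation is called \emph{subtraction-free} if it only adds and multiplies, starting from the tensor entries and positive constants. Every order of classical contraction is of this kind. The next lemma uses the standard parse tree argument \cite{JS,KPR}.

\begin{lemma}\label{lem:monotone}
Let $p\in\{2,3\}$ and $K=d=n$. Every subtraction-free computation of the polynomial $\Lambda_p$ uses at least $n^{p+3}$ multiplications.
\end{lemma}
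\begin{proof}
The polynomial has $n^{3p}$ monomials, one for each labeling of the edges. For each monomial, fix a parse tree that produces it. Such a tree keeps one argument of each addition and both arguments of each multiplication. Exactly $2p$ of its leaves are variables, one from each tensor.

Descend from the root as long as some child has at least $p$ variable leaves. The descent stops at a multiplication, to which we assign the monomial. The two arguments and the rest of the tree factor the monomial as $M_1M_2M_3$. This splits the vertices into three nonempty sets of size at most $p$. Neither graph has a cycle of length at most $p$, so these sets contain at most $2p-3$ edges in total. Hence at least $p+3$ edges join different sets.

Suppose that $M'_1M'_2M'_3$ is assigned to the same multiplication. Exchanging subtrees gives parse trees for $M'_1M_2M_3$ and $M_1M'_2M_3$. Nothing cancels, so both are monomials of $\Lambda_p$. Hence, for $l=1,2$, the factors $M_l$ and $M'_l$ involve the same vertices and have the same labels on the edges leaving them. All monomials assigned to one multiplication thus agree on $p+3$ fixed edges. There are at most $n^{3p-(p+3)}$ of them, and the claim follows.
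\end{proof}

The following result shows that a single time step contracts the network.

\begin{theorem}\label{thm:reduction}
Suppose that a method has uniform order $p\ge2$ and cost $F(m,K)$. Then, for tensors with entries in $[0,1]$, all the numbers $\Lambda_p(x,y)$ can be computed to any prescribed accuracy in $F(2(p+1)d,K)+O(Kd^2)$ operations.
\end{theorem}
\begin{proof}
Take an orthonormal basis $e_{j,x},e'_{j,x}$, with $0\le j\le p$ and $0\le x<d$. We call $j$ the level. Let $L_k$ vanish on level $p$, and for $1\le j\le p$ let
\[
L_ke_{j-1,x}=\sum_{x'}a_j(k;x',x)e_{j,x'},\qquad L_ke'_{j-1,y}=\sum_{y'}b_j(k;y',y)e'_{j,y'} .
\]
Set $\gamma_k=\gamma$ and $\tau=1$. Since $\|L_k\|\le d$, we have $\Gamma\le\gamma Kd^2$, and we take $\gamma\le1/(Kd^2)$. Let $\rho_0=uu^\dag$ with $u=(2d)^{-1/2}\sum_x(e_{0,x}+e'_{0,x})$. Let $H$ be diagonal, with the following eigenvalues:
\[
\begin{array}{c|ccc}
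&j=0&0<j<p&j=p\\\hline
e_{j,x}&2\pi x&-2\pi j&2\pi dx\\
e'_{j,y}&-2\pi dy&0&-2\pi y
\end{array}
\]
Then $e_{j,x_j}e_{j,y_j}'^\dag$ is an eigenvector of $-i[H,\cdot\,]$ with eigenvalue $z_j=-2\pi i\nu_j$, where
\[
\nu_0=x_0+dy_0,\qquad\nu_j=-j\quad(0<j<p),\qquad\nu_p=y_p+dx_p .
\]

Expand $e^{\cL}$ by Duhamel's formula around $\cU_t$, up to degree $p$ in $\cD$. By \eqref{eq:norms}, the remainder has norm at most $(2\Gamma)^{p+1}/(p+1)!\le2\Gamma^{p+1}$. The matrices $H$ and $Q$ preserve the level, and $L_k$ raises it by one. So the only term of the expansion that reaches level $p$ is the one with $p$ factors $\cJ$. Its entry in row $e_{p,x_p}$ and column $e'_{p,y_p}$ is
\begin{equation}\label{eq:entry}
\frac{\gamma^p}{2d}\sum\exp[z_0,\dots,z_p]\prod_{j=1}^pa_j(k_j;x_j,x_{j-1})\,b_j(k_j;y_j,y_{j-1}),
\end{equation}
where the sum runs over all $k_j$ and over $x_j,y_j$ with $0\le j<p$.

The divided difference in \eqref{eq:entry} is the sum of the residues of $(e^z-1)/\prod_{j=0}^p(z-z_j)$. The numerator vanishes at every $z_j$, and the only nodes that can coincide are $z_0$ and $z_p$. The divided difference therefore vanishes unless $z_0=z_p$, that is, unless $(x_p,y_p)=(y_0,x_0)$. In that case it equals
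\[
c(x_0,y_0)=\prod_{j=1}^{p-1}(z_0-z_j)^{-1},\qquad|c(x_0,y_0)|\ge\big(2\pi(d^2+p)\big)^{1-p}.
\]
With \eqref{eq:uniform}, we conclude that the output $\rho_1$ of the method satisfies
\[
\Big|\frac{2d}{\gamma^pc(x,y)}\,e_{p,y}^\dag\,\rho_1\,e'_{p,x}-\Lambda_p(x,y)\Big|\le2d(C+2)\big(2\pi(d^2+p)\big)^{p-1}(Kd^2)^{p+1}\,\gamma .
\]
The right-hand side is as small as we wish for small $\gamma$. Writing down the data and reading the result take $O(Kd^2)$ operations.
\end{proof}

For tensors with entries in $\{0,1\}$, it suffices to take $1/\gamma$ polynomial in $Kd$, and rounding gives the exact values. Also $\|H\|=O(d^2)$. So the reduction does not rely on extreme frequencies or precision.

\begin{theorem}\label{thm:barrier}
Suppose that a method has uniform order $p$ and cost $O(K^\sigma m^\beta)$, where $\sigma\ge1$ and $\beta\ge2$.
\begin{enumerate}
\item[(i)] If $p\ge2$, then $\Lambda_2$ with $K=d=n$ can be evaluated to any accuracy in $O(n^{\beta+\sigma})$ operations. The $5$-cliques of a graph with $n$ vertices can be counted within the same bound.
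\item[(ii)] If $p\ge3$, then $\Lambda_3$ with $K=d=n$ can be evaluated to any accuracy in $O(n^{\beta+\sigma})$ operations.
\item[(iii)] If $p\ge4r+5$ for an integer $r\ge1$, then the $5r$-cliques of a graph with $n$ vertices can be counted in $O(n^{\beta r+\sigma})$ operations.
\end{enumerate}
In particular, a method of uniform order $p\ge2$ and cost $O(Km^\beta)$ with $\beta<\min\{p+2,5\}$ would beat the bound of Lemma \ref{lem:monotone} by a power of $n$.
\end{theorem}
\begin{proof}
The statements about $\Lambda_2$ and $\Lambda_3$ follow from Theorem \ref{thm:reduction}. For a list of vertices, let $\chi$ be $1$ if they are distinct and pairwise adjacent, and $0$ otherwise. To count $5$-cliques, identify all index sets with the vertex set and take
\[
a_1=\chi(k_1,x_1,x_0),\quad b_1=\chi(k_1,y_1,y_0),\quad a_2=\chi(k_2,x_2,x_1),\quad b_2=\mathbf 1_{k_2=y_1}\,\chi(y_2,y_1).
\]
Since $(x_2,y_2)=(y_0,x_0)$, the product tests every pair among $x_0,y_0,x_1,y_1,k_1$ except $(x_0,y_0)$. So $\sum_{x,y}\chi(x,y)\Lambda_2(x,y)$ is $5!$ times the number of $5$-cliques.

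For (iii), let $k$ range over vertices and $x,y$ over $r$-tuples of vertices, so that $K=n$ and $d=n^r$. We use two kinds of levels. The choice
\[
a_j=\mathbf 1_{k=1}\,\chi(x',x),\qquad b_j=\mathbf 1_{y'=y}
\]
replaces $x$ by a new tuple and tests the new tuple against the old one. In the same way one can replace $y$. The choice
\[
a_j=\mathbf 1_{x'=x}\,\chi(k,x),\qquad b_j=\mathbf 1_{y'=y}\,\mathbf 1_{k=y^{(l)}}
\]
tests the $l$th vertex of $y$ against $x$. Thus $r$ such levels test $y$ against $x$. Perform the five replacements
\[
(V_1,V_2)\to(V_3,V_2)\to(V_3,V_4)\to(V_5,V_4)\to(V_5,V_1)\to(V_2,V_1),
\]
and test the current pair after each of the first four. This takes $4r+5$ levels. The closing condition in \eqref{eq:ladder} forces the last two new tuples to be $V_1$ and $V_2$, as displayed. The replacements test the pairs of tuples $13,24,35,41,52$, and the other levels test $32,34,54,51$. Therefore $\sum_{x,y}\chi(x,y)\Lambda_{4r+5}(x,y)$ is $(5r)!$ times the number of $5r$-cliques. Theorem \ref{thm:reduction} completes the proof.
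\end{proof}

\begin{rem}
Lemma \ref{lem:monotone} does not restrict algorithms that exploit cancellation. Indeed, if $\omega$ is the exponent of matrix multiplication, the proof of Theorem \ref{thm:edcost} gives the cost $O(Km^{2+\omega+o(1)})$ for each fixed $p$; a recent preprint proves $\omega\le9/4$ \cite{OpenAI}. Part (iii) addresses such algorithms. If every uniform order were available at a cost cubic in $m$ and polynomial of fixed degree in $K$, then $k$-cliques could be counted in $n^{3k/5+O(1)}$ operations. For large $k$, this would beat the bound $n^{\omega k/3+O(1)}$ of Ne\v set\v ril and Poljak \cite{NP} even if $\omega=2$.
\end{rem}

\section{Conclusion}
The Hamiltonian and the dimension can be removed from the error estimates of \cite{Chen} without raising the $O(Km^3)$ cost of a full-rank step and without losing complete positivity or the trace. Every uniform order $p$ is attained with $O(Km^{\min\{p+2,5\}})$ operations per step, up to logarithms. For $p\ge2$, these exponents are optimal relative to classical tensor contraction.

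We have not proved a lower bound for unrestricted algorithms, and the best exponents for a fixed number of jump operators remain open. We have also not studied rounding errors or run numerical experiments. The FEE scheme diagonalizes only Hermitian matrices and has no small denominators. The algorithms for ED$_p$ diagonalize $A$ and divide by differences of eigenvalues, so they would need stabilization in floating-point arithmetic.

\begin{thebibliography}{99}
\small
\bibitem{GKS} V.~Gorini, A.~Kossakowski, and E.C.G.~Sudarshan. Completely positive dynamical semigroups of $N$-level systems. \emph{J. Math. Phys.}, 17:821--825, 1976.
\bibitem{Lindblad} G.~Lindblad. On the generators of quantum dynamical semigroups. \emph{Comm. Math. Phys.}, 48:119--130, 1976.
\bibitem{Chen} H.~Chen, A.~Borz\`i, D.~Jankovi\'c, J.-G.~Hartmann, and P.-A.~Hervieux. Full- and low-rank exponential Euler integrators for the Lindblad equation. arXiv:2408.13601, 2024.
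\bibitem{CaoLu} Y.~Cao and J.~Lu. Structure-preserving numerical schemes for Lindblad equations. arXiv:2103.01194.
\bibitem{AC} D.~Appel\"o and Y.~Cheng. Kraus is king: High-order completely positive and trace preserving (CPTP) low rank method for the Lindblad master equation. \emph{J. Comput. Phys.}, 534:114036, 2025.
\bibitem{HAC} J.~Hu, D.~Appel\"o, and Y.~Cheng. Arbitrary high order low-rank completely positive and trace preserving (CPTP) schemes for Lindblad equations with time-dependent Hamiltonian. arXiv:2511.12012, 2025.
\bibitem{CB} H.~Chen and A.~Borz\`i. Full- and low-rank exponential midpoint schemes for forward and adjoint Lindblad equations. arXiv:2506.00346, 2025.
\bibitem{RRS} R.~Robin, P.~Rouchon, and L.-A.~Sellem. Unconditionally stable time discretization of Lindblad master equations in infinite dimension using quantum channels. arXiv:2503.01712, 2025.
\bibitem{LiWang} X.~Li and C.~Wang. Simulating Markovian open quantum systems using higher-order series expansion. In \emph{Proc. ICALP}, 2023.
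\bibitem{CCM} S.~Chishti, F.A.~C\'ardenas-L\'opez, and F.~Motzoi. Kraus map closed-form solution for general master equation dynamics. arXiv:2603.11207, 2026.
\bibitem{BGRT} G.~Beugnot, P.~Gregory, R.~Robin, and A.~Tilloy. Well-conditioned iterative methods for large open quantum systems. arXiv:2608.30860, 2026.
\bibitem{Bohman} H.~Bohman. Approximate Fourier analysis of distribution functions. \emph{Ark. Mat.}, 4:99--157, 1961.
\bibitem{GSS} B.~Garc\'ia-Archilla, J.M.~Sanz-Serna, and R.D.~Skeel. Long-time-step methods for oscillatory differential equations. \emph{SIAM J. Sci. Comput.}, 20:930--963, 1998.
\bibitem{HL} M.~Hochbruck and C.~Lubich. A Gautschi-type method for oscillatory second-order differential equations. \emph{Numer. Math.}, 83:403--426, 1999.
\bibitem{SB} G.~Schaller and T.~Brandes. Preservation of positivity by dynamical coarse graining. \emph{Phys. Rev. A}, 78:022106, 2008.
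\bibitem{ML} E.~Mozgunov and D.~Lidar. Completely positive master equation for arbitrary driving and small level spacing. \emph{Quantum}, 4:227, 2020.
\bibitem{BFGY} D.~Burgarth, P.~Facchi, G.~Gramegna, and K.~Yuasa. One bound to rule them all: from adiabatic to Zeno. \emph{Quantum}, 6:737, 2022.
\bibitem{HPS} H.~Harbrecht, M.~Peters, and R.~Schneider. On the low-rank approximation by the pivoted Cholesky decomposition. \emph{Appl. Numer. Math.}, 62:428--440, 2012.
\bibitem{GGS} A.~Gerasoulis, M.D.~Grigoriadis, and L.~Sun. A fast algorithm for Trummer's problem. \emph{SIAM J. Sci. Stat. Comput.}, 8:s135--s138, 1987.
\bibitem{GG} J.~von zur Gathen and J.~Gerhard. \emph{Modern Computer Algebra}. Cambridge University Press, third edition, 2013.
\bibitem{JS} M.~Jerrum and M.~Snir. Some exact complexity results for straight-line computations over semirings. \emph{J. ACM}, 29:874--897, 1982.
\bibitem{KPR} B.~Komarath, A.~Pandey, and C.S.~Rahul. Graph homomorphism polynomials: algorithms and complexity. arXiv:2011.04778, 2020.
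\bibitem{OpenAI} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.
\bibitem{NP} J.~Ne\v set\v ril and S.~Poljak. On the complexity of the subgraph problem. \emph{Comment. Math. Univ. Carolin.}, 26:415--419, 1985.
\end{thebibliography}

\end{document}
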